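\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\given}{\,|\,}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Minimax optimal classifier guidance using arbitrary classifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Classifier guidance turns an unconditional diffusion model into a conditional one by adding the gradient of a log class probability to its drift. Classifiers however are trained to have small cross-entropy, which says nothing about their gradients. The best available guarantee assumes bounds on two derivatives of the classifier, and converts an excess cross-entropy of $\varepsilon^2$ into a guidance error of order $d\varepsilon$ in dimension $d$.

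We determine what can be achieved from cross-entropy alone. Averaging any measurable classifier over a short stretch of the unconditional reverse diffusion, using a polynomially large number $Q$ of evaluations, gives guidance with integrated mean squared error $O(\varepsilon^2+d\varepsilon^2/\log Q)$. A related sampler satisfies the same bound in Kullback--Leibler divergence, with the error of a learned score entering only additively. We show that the rate $d\varepsilon^2/\log Q$ is optimal up to an absolute constant for both problems, even among procedures that know the unconditional distribution and have unlimited computing power. The lower bound needs only $Q^9$ labels, whereas the dimension drops out of both upper bounds when the number of labels is at most a small power of $Q$.
\end{abstract}

\section{Introduction}

Users of generative models often want samples with a prescribed attribute, rather than samples from the data distribution as a whole. Diffusion models \citep{ho,song} are well suited to this, since a single unconditional model can be steered towards many different attributes without being retrained.

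Let $X_0\in\R^d$ be a data point with label $Y$, and let $X_t:=X_0+B_t$, where $B$ is an independent Brownian motion. A diffusion model reverses this noising using an estimate of the score $\nabla\log p_t$, where $p_t$ is the density of $X_t$. Writing $\eta_t(y\given x):=\pr(Y=y\given X_t=x)$, Bayes' rule gives
\[
\nabla\log p_t(x\given y)=\nabla\log p_t(x)+g_t(x,y),\qquad g_t(x,y):=\nabla\log\eta_t(y\given x).
\]
Conditional generation therefore needs only one further ingredient, the guidance $g_t$. Classifier guidance \citep{dhariwal} estimates it by training a classifier $\hat\eta_t$ on noisy inputs and differentiating its logarithm. The quantity that training controls is the excess cross-entropy
\[
\Delta_t:=\E\bigg[\log\frac{\eta_t(Y\given X_t)}{\hat\eta_t(Y\given X_t)}\bigg].
\]

While $\Delta_t$ is natural for prediction, it does not constrain the gradient of $\hat\eta_t$. A small, rapidly oscillating perturbation of $\eta_t$ has negligible $\Delta_t$ and arbitrarily bad gradients \citep{verine,sahu}, and a tree ensemble has no useful gradient at all. One response is to impose smoothness. \citet{ma} obtain consistency under Sobolev conditions, and \citet{chang} add a gradient penalty to the training objective. \citet{sahu} ask under which conditions small cross-entropy guarantees effective guidance, and how the sampling error then depends on it. They consider bounded data, and classifiers for which the gradient and Laplacian of $\log\hat\eta_t$ obey the same bounds as those of $\log\eta_t$. In our scaling, they show that $\Delta_t\le\varepsilon^2$ then gives a mean squared guidance error for label $y$ of order $d\varepsilon/\{t\,\pr(Y=y)\}$, up to logarithmic terms. They also show that for the plug-in gradient, smoothness cannot be dropped and the rate cannot be improved. This leaves open whether these limitations belong to the problem or only to the plug-in estimator.

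A second response is to avoid differentiation. \citet{li} select among candidate denoising steps by importance resampling, and \citet{stein} select between two symmetric candidates. \citet{doit} estimate the guidance from simulated trajectories ending at clean data; their analysis assumes a Lipschitz score estimate and a lower bound on the probability of the target event. \citet{rohatgi} and \citet{golowich} give total variation guarantees for backtracking and particle filtering with imperfect value functions. These assume control of the ratio of successive values, together with uniform, $\chi^2$ or coverage conditions on the errors, and are not specialised to diffusions. We are not aware of any earlier lower bound for guidance from cross-entropy that applies to all procedures.

\subsection{Contributions and organisation of the paper}

We find the minimax rates, up to absolute constants, for estimating the guidance and for conditional sampling from a classifier about which only the excess cross-entropy is known. Section~\ref{sec:minimax} formulates the problem and states the result.

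In Section~\ref{sec:resmooth} we smooth the classifier after it has been trained. \citet{klyne} convolve an arbitrary regression estimate with a Gaussian kernel to obtain derivative estimates from mean squared accuracy, controlling the resulting shifts through a density ratio bound for Lipschitz scores. We use this technique, and their term resmoothing, with the reverse diffusion as the kernel. This kernel introduces no bias, and we prove a density ratio bound for it that holds for every data distribution. Compared with \citet{sahu}, the resulting estimator needs neither smoothness nor bounded data, and its error is proportional to $\varepsilon^2$ in place of $\varepsilon$.

In Section~\ref{sec:estimated} we allow the unconditional model to be learned and discretised. We bound the error of a resampling scheme, and that of a guidance estimator at a single noise level. Section~\ref{sec:lower} gives the matching lower bounds, and Section~\ref{sec:discussion} lists some questions that remain. Apart from two short arguments, proofs are in the appendix.

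\subsection{Notation}

The label takes at most $L$ values, and values with probability zero are ignored. A classifier is any jointly measurable map $(t,x)\mapsto\hat\eta_t(\cdot\given x)$ into probability vectors. We write $\varphi_t$ for the $N(0,tI)$ density, $\|\cdot\|$ for the Euclidean norm and $\log_+:=\max(\log,0)$. The relation $a\lesssim b$ means that $a\le Cb$ for an absolute constant $C$. The Ornstein--Uhlenbeck form of a diffusion model differs from ours by a deterministic change of scale and time.

For $0<s<t$, let $K_{s,t}(x,\cdot)$ be the law of $X_s$ given $X_t=x$, and $K^y_{s,t}(x,\cdot)$ its law given $(X_t,Y)=(x,y)$. We will often use that for any classifier $\bar\eta$,
\begin{equation}\label{eq:norm}
\E\bigg[\frac{\bar\eta_t(Y\given X_t)}{\eta_t(Y\given X_t)}\bigg]=\E\sum_y\bar\eta_t(y\given X_t)\le1 .
\end{equation}

\section{Guidance from a limited number of classifier evaluations}\label{sec:minimax}

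The following standard identities show that guidance can be computed from values of the classifier at a lower noise level.

\begin{proposition}\label{prop:tweedie}
Let $0<s<t$, let $W$ be positive, bounded and measurable, and set $W_t(x):=\int W(x')K_{s,t}(x,dx')$. Then
\[
\nabla\log W_t(x)=\frac1{t-s}\int x'\bigg\{\frac{W(x')}{W_t(x)}-1\bigg\}K_{s,t}(x,dx').
\]
If $W=\eta_s(y\given\cdot)$, then $W_t=\eta_t(y\given\cdot)$ and $K^y_{s,t}(x,dx')=\{W(x')/W_t(x)\}K_{s,t}(x,dx')$.
\end{proposition}

\begin{proof}
We have $p_tW_t=(p_sW)*\varphi_{t-s}$ and $p_t=p_s*\varphi_{t-s}$. Differentiating the logarithms of both gives the first claim. The second holds because $Y$ and $X_t$ are independent given $X_s$.
\end{proof}

Taking $s$ small reduces conditional sampling to rejection sampling, at a cost comparable to the number of labels. For labels such as captions or combinations of attributes this is prohibitive, so the question is what can be done with a limited budget.

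\subsection{Minimax rates}

Fix an early stopping time $\delta\in(0,1/8]$ and $\varepsilon\in(0,1]$, and set $T:=d/\varepsilon^2$. Let $\mathcal P(\varepsilon,L)$ consist of all pairs of a law for $(X_0,Y)$ and a classifier for which there are at most $L$ labels, $\E\|X_0\|^2\le d$, and
\begin{equation}\label{eq:class}
\Delta_\delta+\mathcal E\le\varepsilon^2,\qquad\text{where}\qquad \mathcal E:=\int_{\delta/2}^{2T}\Delta_t\,\frac{dt}t .
\end{equation}
Up to normalisation, $\mathcal E$ is the excess training loss when $\log t$ is sampled uniformly.

A \emph{$Q$-query procedure} is a randomised algorithm that knows the law of $X_0$ and may evaluate the vector $\hat\eta_t(\cdot\given x)$ at $Q$ adaptively chosen pairs $(t,x)$. Its computation is otherwise unrestricted. A sampler receives $y$ and returns a point with law $\hat p(\cdot\given y)$. A guidance estimator receives $(t,x,y)$ and returns a vector $\hat g_t(x,y)$. The minimax risks over such procedures are
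\begin{align*}
R_{\mathrm{samp}}&:=\inf_{\hat p}\sup_{\mathcal P(\varepsilon,L)}\E\,\KL\big(p_\delta(\cdot\given Y)\,\|\,\hat p(\cdot\given Y)\big),\\
R_{\mathrm{guid}}&:=\inf_{\hat g}\sup_{\mathcal P(\varepsilon,L)}\int_\delta^T\E\|\hat g_t(X_t,Y)-g_t(X_t,Y)\|^2\,dt .
\end{align*}
The second is the guidance term in the usual Girsanov analysis of a guided diffusion.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that the following hold whenever $Q\ge\{2d/(\delta\varepsilon)\}^C$.
\begin{enumerate}[label=(\roman*)]
\item For every $L$,
\[
\max(R_{\mathrm{samp}},R_{\mathrm{guid}})\le C\varepsilon^2\Big(1+\frac d{\log Q}\Big).
\]
If $L\le Q^c$, the right-hand side may be replaced by $C\varepsilon^2$.
\item If $Q\le e^{cd}$ and $L\ge Q^9$, then
\[
\min(R_{\mathrm{samp}},R_{\mathrm{guid}})\ge c\min\Big(\frac{d\varepsilon^2}{\log Q},\,\log Q\Big).
\]
\end{enumerate}
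\end{theorem}

In the setting of (ii), both risks are thus of exact order $d\varepsilon^2/\log Q$ as long as this is at most $\log Q$. Some cap is unavoidable, since ignoring the label gives risks of order at most $\log L$. For a large label set, with $Q$ and $1/\delta$ polynomial in $d$, vanishing risk is achievable exactly when $\varepsilon^2=o(d^{-1}\log d)$. Both risks are averages over $Y$ of non-negative terms, so an upper bound for a particular label follows on dividing by $\pr(Y=y)$.

\section{Resmoothing}\label{sec:resmooth}

We replace $\hat\eta_t$ by the average of $\hat\eta_s$ under $K_{s,t}$. By Proposition~\ref{prop:tweedie} this is differentiable, and it equals $\eta_t$ if $\hat\eta_s=\eta_s$. The bandwidth $t-s$ is therefore limited not by bias but by the cost of computing the average. That cost is governed by
\[
\chi_{s,t}:=\E\bigg[\frac{\eta_s(Y\given X_s)}{\eta_t(Y\given X_t)}\bigg]\ge1,
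\]
which is one plus the expected $\chi^2$-divergence of $K^Y_{s,t}$ from $K_{s,t}$. The next result controls it without any assumption on the data.

\begin{lemma}\label{lem:ratio}
Let $0<s<t$ and $h:=t-s$.
\begin{enumerate}[label=(\alph*)]
\item If $q\ge0$ or $q\le-1$, and $q^2h<t$, then
\[
\E\big[\{p_s(X_s)/p_t(X_t)\}^q\big]\le(t/s)^{qd/2}(1-q^2h/t)^{-d/2}.
\]
\item We have $\chi_{s,t}\le L$, and if $h\le t/8$ then also $\chi_{s,t}\le e^{4dh/t}$.
\item The ratio $D:=\hat\eta_s(Y\given X_s)/\eta_t(Y\given X_t)$ satisfies $\E D^{1/2}\le\chi_{s,t}^{1/2}$.
\end{enumerate}
\end{lemma}

Thus the cost is $e^{O(d\tau)}$ when $\log(t/s)=\tau$, and $Q$ evaluations allow a bandwidth $\tau$ of order $(\log Q)/d$.

\subsection{Theoretical results}

Fix $\tau\in(0,1/16]$ and an integer $M\ge2$, and put $n:=M^5$. Given $(u,x,y)$, our estimator proceeds as follows.
\begin{enumerate}
\item Draw $\log s$ uniformly from $[\log u-2\tau,\log u-\tau]$ and set $t:=se^{2\tau}$.
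\item Draw $z\sim N(x,(t-u)I)$ and set $r:=\hat\eta_t(y\given z)$. Let $W(x')$ be $\hat\eta_s(y\given x')$ clipped to $[r/M,rM]$.
\item Draw $X^1,\dots,X^n$ independently from $K_{s,u}(x,\cdot)$ and return
\begin{equation}\label{eq:est}
\hat g_u(x,y):=\frac1{u-s}\sum_{j=1}^n\bigg\{\frac{W(X^j)}{\sum_kW(X^k)}-\frac1n\bigg\}X^j .
\end{equation}
\end{enumerate}
If $r=0$ we return $0$. The estimator makes $M^5+1$ queries.

\begin{theorem}\label{thm:guid}
Let $\ell:=\log(2T/\delta)$ and $\chi:=\min(L,e^{8d\tau})$. For every law of $(X_0,Y)$ and every classifier, the estimator \eqref{eq:est} satisfies
\[
\int_\delta^T\E\|\hat g_u(X_u,Y)-g_u(X_u,Y)\|^2\,du\le\frac{8\mathcal E}\tau+\frac{28d\ell}\tau\Big(\frac\chi M\Big)^{1/2}.
\]
\end{theorem}

Randomising $s$ ensures that we pay for the average of $\Delta_s$, and not its value at an unfavourable level. Clipping importance weights is a familiar way to control Monte Carlo error \citep{ionides}. What matters here is that the clipping level is set at the noisier point $z$. The function $W$ then stays fixed while the reverse diffusion runs from $t$ to $s$. This lets us bound the integrated squared gradient error by a relative entropy, as in \citet{follmer}, with no loss of logarithmic factors.

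\section{Resampling with an estimated score}\label{sec:estimated}

In practice $K_{s,t}$ is replaced by a kernel $\hat K_{s,t}$, obtained by discretising the reverse diffusion with a learned score. We measure its error by
\[
\beta_{s,t}:=\E\,\KL\big(K_{s,t}(X_t,\cdot)\,\|\,\hat K_{s,t}(X_t,\cdot)\big).
\]
This involves only the unconditional model. By Girsanov's theorem it is at most half the integrated mean squared error of the drift over $[s,t]$, which is the quantity bounded by \citet{chen} and \citet{benton}.

Consider one step of importance resampling \citep{rubin}, as used for guidance by \citet{li}. Given $(x,y)$, draw $X^1,\dots,X^M$ independently from $\hat K_{s,t}(x,\cdot)$, and select $X^j$ with probability $w_j$ proportional to $\hat\eta_s(y\given X^j)$. If all these values vanish, take $w_j=1/M$. Write $\nu^y_{s,t}(x,\cdot)$ for the law of the selected point.

\begin{proposition}\label{prop:step}
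For every Markov kernel $\hat K_{s,t}$ and every classifier,
\[
\E\,\KL\big(K^Y_{s,t}(X_t,\cdot)\,\|\,\nu^Y_{s,t}(X_t,\cdot)\big)\le\beta_{s,t}+\Delta_s+2(\chi_{s,t}/M)^{1/2}.
\]
\end{proposition}

\subsection{Conditional sampling}

Take a grid $\delta=t_0<\dots<t_N=T$. Start from $N(0,TI)$ and apply $\nu^y_{t_k,t_{k+1}}$ for $k=N-1,\dots,0$. This makes $NM$ queries.

\begin{theorem}\label{thm:samp}
The law $\hat p(\cdot\given y)$ of the output satisfies
\[
\E\,\KL\big(p_\delta(\cdot\given Y)\,\|\,\hat p(\cdot\given Y)\big)\le\frac{\E\|X_0\|^2}{2T}+\sum_{k=0}^{N-1}\Big\{\beta_{t_k,t_{k+1}}+\Delta_{t_k}+2(\chi_{t_k,t_{k+1}}/M)^{1/2}\Big\}.
\]
\end{theorem}

The first term and the $\beta$ terms form the usual error bound for the unconditional sampler. They are not inflated by conditioning, however many labels there are.

\subsection{Guidance at a single noise level}

Fix $s<t$ and let $h:=t-s$. Draw $M$ independent batches $(X^{ij})_{j=1}^M$ from $\hat K_{s,t}(x,\cdot)$, with weights $w_{ij}$ computed within batch $i$ as above, and set
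\begin{equation}\label{eq:est2}
\check g_t(x,y):=\frac1{hM}\sum_{i,j=1}^M\Big(w_{ij}-\frac1M\Big)X^{ij}.
\end{equation}

\begin{theorem}\label{thm:point}
Let $h\le t/2$ and $M\ge2$. Suppose that for each $x$, $\hat K_{s,t}(x,\cdot)$ is the law of $x+\xi+A$, where $\xi\sim N(0,hI)$ and $\|A\|\le bh$ almost surely; $A$ may depend on $\xi$. Then
\[
\E\|\check g_t(X_t,Y)-g_t(X_t,Y)\|^2\lesssim\Big(\frac{\log M}h+\frac dt+b^2\Big)\Big\{\beta_{s,t}+\Delta_s+d(\chi_{s,t}/M)^{1/2}\Big\}.
\]
\end{theorem}

The condition holds when the learned score is projected onto the ball of radius $b$. This is harmless for $b=(\sqrt d+\sqrt{2\log M})/\sqrt s$. Indeed $\nabla\log p_u(X_u)=-\E(B_u\given X_u)/u$, so Jensen's inequality and Gaussian concentration give $\E(\|\nabla\log p_u(X_u)\|-b)_+^2\le2/(Ms)$ for $u\ge s$. With this $b$ and $h=t\min\{1,(\log M)/d\}/8$, Lemma~\ref{lem:ratio} turns the bound into
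\[
\E\|\check g_t(X_t,Y)-g_t(X_t,Y)\|^2\lesssim\frac{d+\log M}t\big(\beta_{s,t}+\Delta_s+dM^{-1/4}\big).
\]
For an exact score, $\Delta_s\le\varepsilon^2$ and $M$ a suitable power of $2d/\varepsilon$, this is of order $\varepsilon^2\{d+\log(1/\varepsilon)\}/t$. It improves on the bound of \citet{sahu} by a factor of $\varepsilon$. There is no conflict with their optimality result, which concerns the gradient of $\log\hat\eta_t$ itself.

\section{Lower bounds}\label{sec:lower}

We now show that the factor $d/\log Q$ is intrinsic, even for bounded data.

\begin{theorem}\label{thm:lower}
There are absolute constants $c,C>0$ such that the following holds. Suppose $\{2d/(\delta\varepsilon)\}^C\le Q\le e^{cd}$, and let $a:=\min(1,d\varepsilon^2/\log^2Q)$. For every $Q$-query sampler there is a member of $\mathcal P(\varepsilon,Q^9)$ with $X_0\in\{-1,1\}^d$ for which
\[
\E\,\KL\big(p_\delta(\cdot\given Y)\,\|\,\hat p(\cdot\given Y)\big)\ge ca\log Q\quad\text{and}\quad\E\,\TV\big(p_\delta(\cdot\given Y),\hat p(\cdot\given Y)\big)\ge ca .
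\]
For every $Q$-query guidance estimator there is such a member for which
\[
\int_\delta^T\E\|\hat g_t(X_t,Y)-g_t(X_t,Y)\|^2\,dt\ge ca\log Q .
\]
\end{theorem}

Part of the data distribution is placed on exponentially many codewords with random labels. The classifier reports the label of a codeword only once its posterior probability exceeds $1/2$. As the noise decreases, the log posterior odds of the true codeword grow at a rate of order $d$ in $\log t$. The passage from probability $1/L$ to $1/2$ therefore lasts about $(\log L)/d$, and during it the classifier loses about $\log L$ nats. Its total error is only of order $(\log L)^2/d$, yet each query reveals at most one label.

Random codebooks and their narrow windows of informative noise levels were used by \citet{xun} to bound the number of score evaluations needed for unconditional sampling. In our construction the score is fully known and only the labels are hidden.

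\section{Discussion}\label{sec:discussion}

Small cross-entropy is enough for guidance, with no regularity required of the classifier, provided the classifier is resmoothed along the diffusion. The price is a factor $d/\log Q$, and for large label sets no procedure can avoid it.

Several questions remain. We have not found the exact rate in total variation: Theorem~\ref{thm:lower} and Pinsker's inequality locate the threshold for $\varepsilon^2$ only to within a factor of $\log Q$. The coverage bounds of \citet{golowich} suggest that particle filtering may close this gap. We have not tried to optimise the polynomial budget in Theorem~\ref{thm:main}, and make no claims about empirical performance. Finally, our errors are measured under the true conditional law, so they do not directly cover guidance strengths greater than one.

\appendix

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}
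Part (ii) is contained in Theorem~\ref{thm:lower}. For (i), let $M:=\lfloor Q^{1/6}\rfloor$. Take $\tau:=1/16$ if $L\le M^{1/2}$, and $\tau:=\min\{1,(\log M)/d\}/16$ otherwise. In both cases $\chi=\min(L,e^{8d\tau})\le M^{1/2}$ and $1/\tau\lesssim1+d/\log Q\lesssim d$. By Theorem~\ref{thm:guid}, the estimator \eqref{eq:est} makes at most $Q$ queries and has risk at most a constant times
\begin{equation}\label{eq:final}
\varepsilon^2/\tau+d^2\ell M^{-1/4}.
\end{equation}

For the sampler, take $\hat K=K$ and draw $U$ uniformly from $(0,1)$. Use the grid formed by $\delta$, $T$ and those points $\delta e^{(k-U)\tau}$, $k\ge1$, that lie between them. Then $N\le2+\ell/\tau$, so $NM\le Q$ if $C$ is large enough. Lemma~\ref{lem:ratio} gives $\chi_{t_k,t_{k+1}}\le\chi$. The expectation over $U$ of $\sum_{k<N}\Delta_{t_k}$ equals $\Delta_\delta+\tau^{-1}\int_\delta^T\Delta_t\,dt/t\le\varepsilon^2/\tau$. By Theorem~\ref{thm:samp} and convexity of the Kullback--Leibler divergence, the risk is again at most a constant times \eqref{eq:final}.

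Since $\ell=\log\{2d/(\delta\varepsilon^2)\}$, the second term of \eqref{eq:final} is at most $\varepsilon^2$ if $C$ is large enough.
\end{proof}

\section{Proofs in Section~\ref{sec:resmooth}}

\subsection{Proof of Lemma~\ref{lem:ratio}}

\begin{proof}
The expectation in (a) is
\[
\iint\varphi_h(x-x')\,p_s(x')^{1+q}p_t(x)^{-q}\,dx\,dx'.
\]
For the stated $q$, the map $(a,b)\mapsto a^{1+q}b^{-q}$ is jointly convex on $(0,\infty)^2$. Also $p_s(x')=\E\varphi_s(x'-X_0)$ and $p_t(x)=\E\varphi_t(x-X_0)$. By Jensen's inequality and translation invariance, it suffices to treat $X_0=0$.

In that case put $U:=X_s/\sqrt s$ and $V:=X_t/\sqrt t$, so that
\[
p_s(X_s)/p_t(X_t)=(t/s)^{d/2}\exp\{(V-U)^\top(V+U)/2\}.
\]
The vectors $V-U$ and $V+U$ are independent centred Gaussians with covariances $2(1\mp\sqrt{s/t})I$. The exponent is therefore distributed as $\sqrt{h/t}\,G^\top G'$, for independent standard Gaussian vectors $G$ and $G'$. Now (a) follows from $\E\exp(\gamma G^\top G')=(1-\gamma^2)^{-d/2}$ for $|\gamma|<1$.

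For (b), Proposition~\ref{prop:tweedie} gives
\[
\chi_{s,t}=\sum_y\E\frac{\eta_s(y\given X_s)^2}{\eta_t(y\given X_t)}\le\sum_y\E\frac{\eta_s(y\given X_s)}{\eta_t(y\given X_t)}\le L .
\]
Next, by Bayes' rule,
\[
\frac{\eta_s(Y\given X_s)}{\eta_t(Y\given X_t)}=\frac{p_s(X_s\given Y)}{p_t(X_t\given Y)}\cdot\frac{p_t(X_t)}{p_s(X_s)}.
\]
Apply the Cauchy--Schwarz inequality. Then use (a) with $q=2$, conditionally on $Y$, for the first factor, and with $q=-2$ for the second. The powers of $t/s$ cancel, leaving $\chi_{s,t}\le(1-4h/t)^{-d/2}\le e^{4dh/t}$ when $h\le t/8$.

Finally, $D$ is the product of $\hat\eta_s(Y\given X_s)/\eta_s(Y\given X_s)$ and $\eta_s(Y\given X_s)/\eta_t(Y\given X_t)$. Hence (c) follows from the Cauchy--Schwarz inequality and \eqref{eq:norm}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:guid}}

\begin{proof}
We may assume $\mathcal E<\infty$, so that $r>0$ almost surely. Given $s$, the triple $(X_u,Y,z)$ has the law of $(X_u,Y,X_t)$, and we identify $z$ with $X_t$. Thus $W$ is determined by $(s,X_t,Y)$. Define $W_u$ from $W$ and $K_{s,u}$ as in Proposition~\ref{prop:tweedie}.

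We first bound the Monte Carlo error. Condition on $(s,X_u,X_t,Y)$ and rescale $W$ to take values in $[1,M^2]$. Let $X'\sim K_{s,u}(X_u,\cdot)$ and $m:=\E[W(X')X']/\E W(X')$. The weighted mean in \eqref{eq:est} differs from $m$ in norm by at most $\|n^{-1}\sum_jW(X^j)(X^j-m)\|$, and the summands are centred. Its mean squared error is therefore at most
\[
\frac{M^2}n\E\big[W(X')\|X'-m\|^2\big]\le\frac{M^2}n\E\big[W(X')\|X'-X_u\|^2\big]\le\frac{M^4}n\E\|X'-X_u\|^2 .
\]
The same bound holds for the unweighted mean as an estimator of $\E X'$. Given $s$ alone, $\E\|X'-X_u\|^2=d(u-s)$, and $u-s\ge u\tau/2$. Hence by Proposition~\ref{prop:tweedie},
\begin{equation}\label{eq:mc}
\int_\delta^T\E\|\hat g_u(X_u,Y)-\nabla\log W_u(X_u)\|^2\,du\le\int_\delta^T\frac{8d}{Mu\tau}\,du\le\frac{8d\ell}{M\tau}.
\end{equation}

Now write $I_s(u):=\E\|g_u(X_u,Y)-\nabla\log W_u(X_u)\|^2$ for fixed $s$. Averaging over $s$, exchanging integrals and applying Lemma~\ref{lem:entropy} below,
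\begin{align*}
\int_\delta^T\frac1\tau\int_{ue^{-2\tau}}^{ue^{-\tau}}I_s(u)\,\frac{ds}s\,du
&\le\frac2\tau\int_{\delta e^{-2\tau}}^{Te^{-\tau}}\Big\{\Delta_s+\Delta_{se^{2\tau}}+3(\chi/M)^{1/2}\Big\}\frac{ds}s\\
&\le\frac{4\mathcal E+6\ell(\chi/M)^{1/2}}\tau .
\end{align*}
Here we used that $\chi_{s,se^{2\tau}}\le\chi$ by Lemma~\ref{lem:ratio}. The risk is at most twice the sum of this bound and \eqref{eq:mc}, which gives the result.
\end{proof}

\subsection{Auxiliary lemma}

\begin{lemma}\label{lem:entropy}
Let $s<t$ with $\Delta_s,\Delta_t<\infty$. Let $W$ be $\hat\eta_s(Y\given\cdot)$ clipped to $[r/M,rM]$, where $r=\hat\eta_t(Y\given X_t)$. Then
\[
\frac12\int_s^tI_s(u)\,du\le\Delta_s+\Delta_t+3(\chi_{s,t}/M)^{1/2}.
\]
\end{lemma}

\begin{proof}
Set $W_s:=W$ and $\psi_u:=\log\{\eta_u(Y\given\cdot)/W_u\}$. Condition on $(X_t,Y)$. For $u>s$, the functions $f_u:=p_u\eta_u(Y\given\cdot)$ and $\tilde f_u:=p_uW_u$ are smooth positive solutions of the heat equation, and $\psi_u=\log f_u-\log\tilde f_u$. As $u$ decreases, $X_u$ is a diffusion with unit diffusion coefficient and drift $\nabla\log f_u$ \citep{haussmann}. We have $\partial_u\log f_u=(\nabla^2\log f_u+\|\nabla\log f_u\|^2)/2$, where $\nabla^2$ is the Laplacian, and likewise for $\tilde f_u$. By It\^o's formula, the drift of $\psi_u(X_u)$ in reversed time is therefore
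\[
-\partial_u\psi_u+\tfrac12\nabla^2\psi_u+(\nabla\log f_u)^\top\nabla\psi_u=\tfrac12\|\nabla\psi_u\|^2 .
\]
Proposition~\ref{prop:tweedie} shows that $I_s(u)=\E\|\nabla\psi_u(X_u)\|^2\lesssim M^2d/(u-s)$. So for $s'\in(s,t)$, the stochastic integral over $[s',t]$ has mean zero, and
\[
\frac12\int_{s'}^tI_s(u)\,du=\E\{\psi_{s'}(X_{s'})-\psi_t(X_t)\}.
\]
The conditional expectation of $\psi_s(X_s)-\psi_{s'}(X_{s'})$ given $(X_{s'},X_t,Y)$ is non-negative. Indeed, it is the Kullback--Leibler divergence of $K^Y_{s,s'}(X_{s'},\cdot)$ from the $W$-tilt of $K_{s,s'}(X_{s'},\cdot)$. Letting $s'\downarrow s$, we obtain
\begin{equation}\label{eq:two}
\frac12\int_s^tI_s(u)\,du\le\E\bigg[\log\frac{\eta_s(Y\given X_s)}{W(X_s)}+\log\frac{W_t(X_t)}{\eta_t(Y\given X_t)}\bigg].
\end{equation}

Since $W\le\hat\eta_s(Y\given\cdot)+r/M$, two applications of \eqref{eq:norm} give $\E\{W_t(X_t)/\eta_t(Y\given X_t)\}\le1+1/M$. The second term of \eqref{eq:two} thus contributes at most $1/M$.

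For the first, let $\rho:=\eta_t(Y\given X_t)/r$ and let $D$ be as in Lemma~\ref{lem:ratio}. Since $W\ge\min\{\hat\eta_s(Y\given\cdot),rM\}$,
\[
\log\frac{\eta_s(Y\given X_s)}{W(X_s)}\le\log\frac{\eta_s(Y\given X_s)}{\hat\eta_s(Y\given X_s)}+\log_+\frac{eD}M+\log_+\frac\rho e .
\]
The first summand has mean $\Delta_s$. As $\log_+v\le\sqrt v$, the second has mean at most $(e\chi_{s,t}/M)^{1/2}$. The third is at most $\log\rho-1+1/\rho$, which has mean at most $\Delta_t$ by \eqref{eq:norm}. Adding these bounds and using $\chi_{s,t}\ge1$ proves the claim.
\end{proof}

\section{Proofs in Section~\ref{sec:estimated}}

\subsection{Proof of Proposition~\ref{prop:step}}

\begin{proof}
We may assume that the right-hand side is finite, and we drop the subscripts on the kernels. Let $\bar\eta(y\given x):=\int\hat\eta_s(y\given x')\hat K(x,dx')$, which is a probability vector. Consider a point $x'$ with $w:=\hat\eta_s(y\given x')>0$. By symmetry and Jensen's inequality, the density of $\nu^y(x,\cdot)$ with respect to $\hat K(x,\cdot)$ at $x'$ is
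\[
\E\frac{Mw}{w+\sum_{j\ge2}\hat\eta_s(y\given X^j)}\ge\frac w{\bar\eta(y\given x)+w/M}.
\]
Put $H:=\bar\eta(Y\given X_t)/\eta_t(Y\given X_t)$. By Proposition~\ref{prop:tweedie}, almost surely
\[
\log\frac{dK^Y}{d\nu^Y}(X_t,X_s)\le\log\frac{dK}{d\hat K}(X_t,X_s)+\log\frac{\eta_s(Y\given X_s)}{\hat\eta_s(Y\given X_s)}+\log\Big(H+\frac DM\Big).
\]
The first two terms have means $\beta_{s,t}$ and $\Delta_s$. The last is at most $2\{H^{1/2}+(D/M)^{1/2}-1\}$. Now $\E H\le1$ by \eqref{eq:norm}, and Lemma~\ref{lem:ratio}(c) completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:samp}}

\begin{proof}
Given $Y=y$, the sequence $X_{t_N},\dots,X_{t_0}$ is a Markov chain with kernels $K^y_{t_k,t_{k+1}}$. By convexity, $\KL(p_T(\cdot\given y)\,\|\,\varphi_T)\le\E(\|X_0\|^2\given Y=y)/(2T)$. Apply data processing and the chain rule, average over $Y$, and use Proposition~\ref{prop:step} for each step.
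\end{proof}

\subsection{Proof of Theorem~\ref{thm:point}}

\begin{proof}
Given $(X_t,Y)=(x,y)$, let $\mu$ and $\nu$ be the images of $K^y_{s,t}(x,\cdot)$ and $\nu^y_{s,t}(x,\cdot)$ under $x'\mapsto(x'-x)/\sqrt h$. Let $\kappa$ denote the bound in Proposition~\ref{prop:step}, and let $\Gamma:=\log M+dh/t+b^2h$. For a probability measure $\pi$ define
\[
V(\pi):=\sup_{\|v\|=1}\int e^{(v^\top z)^2/8}\,d\pi(z),\qquad\sigma^2(\pi):=\sup_{\|v\|=1}\int(v^\top z)^2\,d\pi(z)\le8\log V(\pi).
\]
Since $\nu^y_{s,t}\le M\hat K_{s,t}$, the assumption on $\hat K_{s,t}$ gives $V(\nu)\le\sqrt2Me^{b^2h/4}$. Hence $\sigma^2(\nu)\lesssim\Gamma$.

The density of $\mu$ with respect to $N(0,I)$ is $p_s(x+\sqrt hz\given y)/p_t(x\given y)$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:ratio}(a) with $q=1$,
\[
\E V(\mu)^2\le\sqrt2\,\E\frac{p_s(X_s\given Y)}{p_t(X_t\given Y)}\le\sqrt2\,(t/s)^d .
\]
Thus $\gamma:=\log\{M\E V(\mu)\}\lesssim\Gamma$, and $\E\{\log V(\mu)-\gamma\}_+\le e^{-\gamma}\E V(\mu)=1/M$.

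Let $\mathsf H:=\int(\sqrt{d\mu}-\sqrt{d\nu})^2\le\min\{2,\KL(\mu\|\nu)\}$. Applying the Cauchy--Schwarz inequality in the direction of the difference of the means,
\[
\E\Big\|\int z\,d(\mu-\nu)\Big\|^2\le2\E\big[\mathsf H\{\sigma^2(\mu)+\sigma^2(\nu)\}\big]\lesssim\Gamma\kappa+1/M .
\]
In the rescaled coordinates, the weighted mean of each batch has conditional expectation $\int z\,d\nu$. By Jensen's inequality its second moment is at most $d\sigma^2(\nu)$. The average over batches therefore estimates $\int z\,d\mu$ with mean squared error at most a constant times $\Gamma(\kappa+d/M)$.

The same argument, applied to a label taking a single value, gives this bound for the unweighted average as an estimator of the rescaled mean of $K_{s,t}(x,\cdot)$. By Proposition~\ref{prop:tweedie}, $\sqrt h\,g_t(x,y)$ is the difference of these two means. Dividing by $h$ gives the result.
\end{proof}

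\section{Proof of Theorem~\ref{thm:lower}}

\subsection{Construction}

Set $J:=\lfloor d/20\rfloor$, $\lambda:=8\lceil\log_2Q\rceil$ and $L:=2^\lambda$. Take $C\ge2$, so that $Q\ge\max(256d^2/\varepsilon^2,\,4T/\delta)$ and $Q^8\le L\le Q^9$. Taking $c$ small ensures that $\lambda\le J/4$ and that $d$ exceeds any absolute constant required below. Let $\alpha\in[1/Q,1/2]$, to be chosen later.

For each $j\in\{J+1,\dots,2J\}$ take $2^j$ indices $i\ge1$, each with weight $\omega_i:=\alpha2^{-j}/J$. Give each index a codeword $c_i$, uniform on $\{-1,1\}^d$, and a label $y_i$, uniform on $\{1,\dots,L\}$, all independently. Call this collection $\theta$.

Given $\theta$, draw a latent index $I$ with $\pr(I=i)=\omega_i$ and $\pr(I=0)=1-\alpha$. If $I\ge1$, set $(X_0,Y):=(c_I,y_I)$. If $I=0$, let $X_0$ and $Y$ be independent and uniform. The law of $X_0$ depends only on the codewords. We write $\pr_\theta$ for probabilities given $\theta$, while $\pr$ and $\E$ also average over $\theta$.

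Let
\[
\Lambda_t(c,x):=\prod_{m=1}^d\frac2{1+\exp(-2c_mx_m/t)} .
\]
This is the ratio of $\varphi_t(x-c)$ to its average over $c\in\{-1,1\}^d$, so it has mean one when $c$ is uniform. Suppressing $(t,x)$, put $a_0:=1-\alpha$ and $a_i:=\omega_i\Lambda_t(c_i,x)$. Then $\pi_i:=a_i/\sum_{k\ge0}a_k$ is the posterior probability of $I=i$ given $X_t=x$. Note that $\pi_i\le2a_i$, and that
\[
\eta_t(y\given x)=\pi_0/L+\sum_{i\ge1}\pi_i\ind\{y_i=y\}.
\]
The classifier is defined by
\[
\hat\eta_t(y\given x):=\begin{cases}\pi_i\ind\{y_i=y\}+(1-\pi_i)/L&\text{if }\pi_i>1/2\text{ for some }i\ge1,\\1/L&\text{otherwise.}\end{cases}
\]
Anyone who knows the codewords can answer a query by looking up at most one label. We may therefore regard a $Q$-query procedure as one that knows the codewords and looks up $Q$ labels.

We record three facts. In each, $I\ge1$ and the $a_i$ are evaluated at $(t,X_t)$.

First, given $\theta$, the variable $A:=a_I$ has the law of $\alpha2^{\iota_t-j}/J$, where $j$ is uniform on $\{J+1,\dots,2J\}$ and independent of $\iota_t$. Here $\iota_t$ is a sum of $d$ independent copies of $\zeta:=1-\log_2(1+e^{-G})$, with $G\sim N(2/t,4/t)$. We will use
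\begin{equation}\label{eq:zeta}
1-\frac{e^{-G/2}}{\log2}\le\zeta\le\min\Big(1,\frac G{2\log2}\Big),\qquad\E e^{-G/2}=e^{-1/(2t)} .
\end{equation}

Second, given $(I,c_I,X_t,Y)$, the other codewords and labels remain independent and uniform. Hence
\begin{equation}\label{eq:rest}
R:=a_0+\sum_{i\ne0,I}a_i\qquad\text{and}\qquad R':=a_0+L\sum_{i\ne0,I}a_i\ind\{y_i=Y\}
\end{equation}
both have conditional mean at most one.

Third, call $c_I$ \emph{isolated} if it is at distance at least $\sqrt d$ from every other codeword. By Hoeffding's inequality and a union bound, this fails with probability at most $2^{2J+1}e^{-d/8}\le2e^{-d/20}$. Write $n(x)$ for the index of the codeword nearest to $x$, with ties broken in a fixed way. If $c_I$ is isolated and $\|x-c_I\|<\sqrt d/2$, then $n(x)=I$.

\subsection{Main argument}

\begin{proof}
With $C_1$ as in Lemma~\ref{lem:error} below, take $\alpha:=\min\{1/2,\,d\varepsilon^2/(10C_1\lambda^2)\}$. Then $\alpha\ge1/Q$ and $a\lesssim\alpha$. By Markov's inequality, \eqref{eq:class} holds with probability at least $0.9$ over $\theta$.

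\emph{Sampling.} Let $\hat X$ be the output of a sampler given $Y$, and let $F:=\{(x,y):y_{n(x)}=y\}$. Since $\delta\le1/8$, Chebyshev's inequality gives $\pr(\|B_\delta\|\ge\sqrt d/2)\le2/d$. Therefore $\pr(I\ge1,\,n(X_\delta)\ne I)\le\alpha/20$. Regarding $n(\hat X)$ as one further lookup, Lemma~\ref{lem:lookup}(a) gives $\pr\{(\hat X,Y)\in F\}\le4Q/L$. By Markov's inequality, some $\theta$ satisfies \eqref{eq:class} together with
\[
P:=\pr_\theta\{(X_\delta,Y)\in F\}\ge\alpha/2,\qquad\hat P:=\pr_\theta\{(\hat X,Y)\in F\}\le40Q/L .
\]
For this $\theta$, the expected total variation distance is at least $P-\hat P\ge\alpha/4$. Also $P/\hat P\ge L/(80Q^2)\ge L^{1/2}$. By data processing, the expected Kullback--Leibler divergence is at least
\[
P\log\frac P{\hat P}+(1-P)\log\frac{1-P}{1-\hat P}\ge P\Big(\log\frac P{\hat P}-1\Big)\ge\frac{\alpha\lambda}8 .
\]

\emph{Guidance.} The mean $\E\zeta$ is continuous in $t$. By \eqref{eq:zeta} it exceeds $0.08$ at $t=1$ and is below $0.07$ at $t=21$. So there is a fixed interval $\mathcal T\subset[1,21]\subset[\delta,T]$ of positive length on which $\E\zeta\in[0.07,0.08]$. For $t\in\mathcal T$, Chebyshev's inequality shows that $\iota_t\in[0.065d,0.085d]$ with probability at least $1/2$.

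Consider the event $\mathcal B_t:=\{I\ge1,\ L^{-3/4}\le A\le L^{-1/2}\}$. The bounds on $A$ say that
\[
\lambda/2\le j-\iota_t+\log_2(J/\alpha)\le3\lambda/4 .
\]
This has at least $\lambda/4$ integer solutions $j$. They all lie in $\{J+1,\dots,2J\}$ when $\iota_t\in[0.065d,0.085d]$, because $\log_2(1/\alpha)\le\lambda/2$ and $\lambda\le d/80$. Hence for every $\theta$ and $t\in\mathcal T$,
\begin{equation}\label{eq:band}
\pr_\theta(\mathcal B_t)\ge\frac{\alpha\lambda}{8J}\ge\frac{2\alpha\lambda}d .
\end{equation}

Let $m:=\E(X_0\given X_t,Y,\theta)$ and $m_0:=\E(X_0\given X_t,\theta)$, so that $g_t(X_t,Y)=(m-m_0)/t$. The vector $\hat m:=m_0+t\hat g_t(X_t,Y)$ can be computed by the procedure, and we regard $n(\hat m)$ as one further lookup. Let $\mathcal N_t$ be the part of $\mathcal B_t$ on which $c_I$ is not isolated, or $R'>L^{1/8}$, or $n(\hat m)=I$. By \eqref{eq:rest} and Lemma~\ref{lem:lookup}(b),
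\[
\pr(\mathcal N_t)\le2\alpha e^{-d/20}+\alpha L^{-1/8}+4QL^{-1/2}\le\frac\alpha{10d}.
\]
So some $\theta$ satisfies both \eqref{eq:class} and $\int_{\mathcal T}\pr_\theta(\mathcal N_t)\,dt\le|\mathcal T|\alpha/d$.

On $\mathcal B_t\setminus\mathcal N_t$, the posterior probability of the true index given $(X_t,Y,\theta)$ is $LA/(LA+R')\ge1-L^{-1/8}$. Thus $\|m-c_I\|\le2\sqrt dL^{-1/8}\le\sqrt d/4$. On the other hand $\|\hat m-c_I\|\ge\sqrt d/2$, since $c_I$ is isolated and $n(\hat m)\ne I$. It follows that $\|\hat g_t-g_t\|^2\ge d/(16t^2)$ on this event. Together with \eqref{eq:band}, this shows that the risk at $\theta$ is at least $|\mathcal T|\alpha\lambda/(16\cdot21^2)$, as required.
\end{proof}

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:error}
There is an absolute constant $C_1$ such that $\E(\Delta_\delta+\mathcal E)\le C_1\alpha\lambda^2/d$ for all $\alpha\in[1/Q,1/2]$.
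\end{lemma}

\begin{proof}
Condition on the codewords, $I$ and $X_t$, and average over the labels. By Jensen's inequality, the mean of $\log\eta_t(Y\given X_t)$ is at most $\log\{\pi_I+(1-\pi_I)/L\}$ if $I\ge1$, and at most $\log(1/L)$ if $I=0$.

If $I\ge1$ and $\pi_I>1/2$, this upper bound equals $\log\hat\eta_t(Y\given X_t)$, so the contribution to $\E\Delta_t$ is non-positive. In all other cases $\hat\eta_t(Y\given X_t)\ge(1-\pi_*)/L$. Here $\pi_*$ is the posterior probability exceeding $1/2$ among the indices $i\ge1$, or zero if there is none. The contribution is then at most
\[
\ind\{I\ge1\}\log(1+L\pi_I)-\log(1-\pi_*).
\]
Given the codewords and $X_t$, these cases have probability $1-\pi_*$. Moreover $-(1-\pi_*)\log(1-\pi_*)\le2\pi_*\sqrt{1-\pi_*}$. Therefore
\[
\E\Delta_t\le\alpha\,\E\Big[\log(1+L\pi_I)\ind\{\pi_I\le\tfrac12\}+2\sqrt{1-\pi_I}\,\ind\{\pi_I>\tfrac12\}\;\Big|\;I\ge1\Big].
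\]

Recall that $\pi_I=A/(A+R)$ with $R\ge1/2$. If $A\le1$, the integrand is at most $\log(1+2LA)$, since its second term requires $A>1/2$. If $A>1$, it is at most $\log(1+L)\ind\{R\ge A\}+2\sqrt{R/A}$. By \eqref{eq:rest}, its conditional mean given $A$ is thus at most $\Phi(A)$, where
\[
\Phi(v):=\begin{cases}\log(1+2Lv)&\text{if }v\le1,\\2v^{-1/2}\log(1+2L)&\text{if }v>1.\end{cases}
\]
Consequently
\[
\E\Delta_t\le\frac\alpha J\,\E\Sigma_t,\qquad\Sigma_t:=\sum_{j=J+1}^{2J}\Phi(\alpha2^{\iota_t-j}/J).
\]

At most $\lambda+1$ of the arguments lie in $[1/L,1]$, and $\Phi$ decays geometrically along the others. So $\Sigma_t\lesssim\lambda^2$ always, and $\E\Delta_t\lesssim\alpha\lambda^2/d$ for every $t$. If $\iota_t\le J/2$, then $\Sigma_t\le2L2^{-J/2}\lesssim2^{-J/4}$. If $\iota_t\ge d/2$, every argument is at least $2^{6J}$, and again $\Sigma_t\lesssim2^{-J/4}$. Hence
\[
\E\Delta_t\lesssim\frac\alpha d\Big\{\lambda^2\,\pr(J/2<\iota_t<d/2)+2^{-J/4}\Big\}.
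\]

By \eqref{eq:zeta} and Markov's inequality, $\pr(\iota_t<d/2)\le3e^{-1/(2t)}$. Similarly, for $t\ge1$,
\[
\pr(\iota_t>J/2)\lesssim\frac{d/t+\sqrt{d/t}}J\lesssim t^{-1/2}.
\]
The probability in the penultimate display therefore has bounded integral with respect to $dt/t$. Since $\log(4T/\delta)\le\lambda$, the result follows.
\end{proof}

\begin{lemma}\label{lem:lookup}
Consider a procedure that knows the codewords and adaptively looks up the labels of a set $\mathcal S$ of at most $Q+1$ indices.
\begin{enumerate}[label=(\alph*)]
\item If its input is $Y$, then $\pr(y_i=Y\text{ for some }i\in\mathcal S)\le2(Q+1)/L$.
\item If its input is $(t,X_t,Y)$, then $\pr(I\in\mathcal S,\ a_I\le L^{-1/2})\le2(Q+1)L^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Generate $Y$ and labels $y_i'$ uniformly, independently of each other and of the codewords, $I$ and $X_t$. Set $y_i:=y_i'$ for $i\ne I$, and $y_I:=Y$ if $I\ge1$. This gives the correct joint law. Let $\mathcal S'$ be the set looked up when the procedure is run on the labels $y_i'$, with the same input and internal randomness. The two runs agree until $I$ is looked up. So $I\in\mathcal S$ if and only if $I\in\mathcal S'$, and otherwise $\mathcal S=\mathcal S'$.

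In case (a), $\mathcal S'$ is independent of $I$, so $\pr(I\in\mathcal S')\le(Q+1)\max_i\omega_i\le(Q+1)/L$. Each new label seen in the second run equals $Y$ with probability $1/L$, and a union bound gives the claim.

In case (b), $\mathcal S'$ is independent of $I$ given the codewords and $X_t$. The probability in question is therefore $\E\sum_{i\in\mathcal S'}\pi_i\ind\{a_i\le L^{-1/2}\}$, and the claim follows from $\pi_i\le2a_i$.
\end{proof}

\end{document}
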